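# Poisson visiting statistics without a rate of mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a typical orbit and count its visits to a small ball with a random centre. Kirsebom, Kunde and Persson proved that the probability of no visit tends to $e^{-t}$ for exponentially mixing piecewise expanding interval maps whose invariant density is bounded above and below. We prove that the whole process of visits tends to a Poisson process, and we assume no mixing of the map and no bounds on the density. The result covers nonuniformly expanding interval maps, every ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism in any dimension, and every ergodic Hölder equilibrium state of positive entropy of a surface diffeomorphism. For finite-entropy sequences, it weakens exponential $\psi$-mixing in the Poisson genericity theorem to $\sum\beta(n)/n<\infty$.

## 1. Introduction

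Let $T$ be a Borel map of a metric space $(X,d)$ preserving a probability measure $\mu$. Balls are open. Put
$$m_r(y)=\mu(B(y,r)),\qquad \mathcal N_r^{x,y}(t)=\#\{1\le n\le t/m_r(y):T^nx\in B(y,r)\}.$$
We consider two properties. Convergence of processes means convergence of all finite-dimensional distributions.

**(V) Poisson visiting statistics.** For $\mu$-a.e. $x$ and every probability measure $\nu\ll\mu$, if $y$ has law $\nu$, then $\mathcal N_r^{x,y}$ converges to a rate-one Poisson process as $r\to0$.

**(H) Poisson hitting statistics.** For $\mu$-a.e. $y$, the same convergence holds when $x$ has law $\mu$.

### Known results

Kirsebom, Kunde and Persson [KKP, Theorem 1] proved that
$$\mu\{y:\mathcal N_r^{x,y}(t)=0\}\to e^{-t}\quad\text{for a.e. }x.$$
They treat piecewise expanding interval maps with finitely many branches and $C^{-1}r<m_r(y)<Cr$. Their proof uses the exponential mixing of [HK, Ry], which holds for mixing systems with $1/|T'|$ of bounded variation.

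For cylinders in a shift space, (V) with $\nu=\mu$ says that almost every sequence is *Poisson generic*. Peres and Weiss proved this for uniform product measures; see [ABM]. The strongest result I know is that of Álvarez, Becher, Cesaratto, Mereb, Peres and Weiss [A+], for exponentially $\psi$-mixing measures. They suggest that weaker mixing might suffice. Related correlation statistics of a single orbit are studied in [RZ, BT].

Property (H) has a long history. For nonuniformly hyperbolic systems it was proved for Young towers with exponential tails in [CC], and with polynomial tails in [HW, PS, SB], under further geometric hypotheses.

### New results

**Theorem A.** Let $T:[0,1]\to[0,1]$ have finitely many branches and be a $C^1$ diffeomorphism on the interior of each. Let $\mu$ be an ergodic absolutely continuous invariant probability measure. Then (V) and (H) hold in each of the following cases.

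- (a) $\inf|T'|>1$ and $1/|T'|$ has bounded variation.
- (b) $T'$ is Hölder on each branch, possibly vanishing at its endpoints, and $\mu$ has positive entropy and positive Lyapunov exponent.

Part (a) contains the main theorem of [KKP]. Part (b) allows critical points and neutral fixed points. It covers every quadratic map that has such a measure, and the maps $x\mapsto x+x^{1+\gamma}\bmod 1$ for all $0<\gamma<1$.

**Theorem B.** Let $T$ be a $C^{1+\alpha}$ diffeomorphism of a closed smooth Riemannian manifold $X$. Let $\mu$ be ergodic, with positive entropy and no zero Lyapunov exponent.

- (a) If $\mu$ is an SRB measure, then (V) and (H) hold.
- (b) Let $\mu$ be an equilibrium state of a Hölder potential. If $\dim X=2$, then (V) holds. In any dimension, (V) holds along a set $\mathcal R$ of radii, independent of $x$, such that $\mathrm{Leb}((0,\rho)\setminus\mathcal R)=O(\rho^K)$ for every $K$.

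To my knowledge, even (H) is new in the generality of (a).

For a stationary process, define the absolute regularity coefficients
$$\beta(n)=\mathbb E\sup_{A\in\mathcal F_{\ge n}}\big|\mathbb P(A\mid\mathcal F_{\le0})-\mathbb P(A)\big|.$$
They are nonincreasing and are bounded by the $\psi$-mixing coefficients.

**Theorem C.** Let $\mu$ be the law of a stationary process on a countable alphabet, whose one-letter marginal has finite positive entropy. If $\sum_n\beta(n)/n<\infty$, then $\mu$-almost every sequence is Poisson generic.

Thus $\beta(n)=O((\log n)^{-1-\varepsilon})$ suffices. The theorem of [A+] also allows infinite entropy, which Theorem C does not. We prove no rates of convergence.

### Method

Following Peres and Weiss, we compute a mean and then prove concentration. We work with an induced system and use density points, as in [BSTV].

The main new difficulty comes from long excursions outside the inducing set. When $\mu$ is singular, the time horizon $t/m_r(y)$ can range over unboundedly many scales as $y$ varies, so the ergodic theorem does not control these excursions. We show that the contribution of each orbit point has small variation as a function of the radius. A maximal inequality over radii then controls long excursions using only integrability of the return time.

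## 2. A general theorem

From now on, $X$ is either a Borel subset of a closed smooth Riemannian manifold, with the ambient distance, or a one-sided sequence space over a countable alphabet, with $d(x,y)=2^{-\min\{i\ge0:x_i\ne y_i\}}$. An interval is regarded as an arc of a large circle.

A **tower model** of $(T,\mu)$ consists of:

- a countable set $\mathcal A$, a probability measure $\mathbb P$ on $\mathcal A^{\mathbb Z}$ invariant under the shift $\theta$, and an invariant Borel set $\Omega$ of full measure;
- a function $R:\mathcal A\to\{1,2,\dots\}$ with $\bar R=\mathbb E R(\omega_0)<\infty$;
- a Borel map $\pi:\Omega\to X$ with $\pi(\theta\omega)=T^{R(\omega_0)}\pi(\omega)$.

Writing $R_i=R(\omega_i)$ and $z_{i,j}=T^j\pi(\theta^i\omega)$ for $0\le j<R_i$, we require
$$\mu(A)=\frac1{\bar R}\,\mathbb E\sum_{j<R_0}1_A(z_{0,j}).\tag{1}$$

Let $v_a(n)$ be the supremum of $d(T^j\pi\omega,T^j\pi\omega')$ over $j<R(a)$ and over $\omega,\omega'\in\Omega$ that agree on $[-n,n]$ and have $\omega_0=a$. The model is *Hölder* if each $v_a(n)$ decays exponentially in $n$. It is *uniformly Hölder* if $\sup_av_a(n)$ does. With $\beta$ referring to $\mathbb P$, we allow three types.

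- **(I)** The model is uniformly Hölder, $R$ is bounded, and $\sum\beta(n)/n<\infty$.
- **(II)** The model is uniformly Hölder and $\beta(n)$ decays exponentially.
- **(III)** The model is Hölder, $\beta(n)$ decays exponentially, and $\mu$ is absolutely continuous with respect to Riemannian volume.

In every type $\mathbb P$ is ergodic. In types (II) and (III), $R$ need only be integrable, and $T$ need not be mixing.

We use the following nonrecurrence condition.

**(NR)** For a.e. $x$ there is $q$ such that $d(T^nx,x)\ge(2n)^{-q}$ for all $n\ge1$, and $m_r(x)\ge r^q$ for all small $r$.

On a manifold the second requirement is automatic, since $\mathrm{vol}(B(x,r))/m_r(x)$ has a finite limit $\mu$-a.e. Finally, for small $r$ put
$$\delta=\delta(r)=e^{-(\log r)^2},\qquad \Delta(y,r)=\frac{m_{r+\delta}(y)}{m_{r-\delta}(y)}.$$

**Theorem D.** Suppose $(T,\mu)$ satisfies (NR) and has a tower model of type (I), (II) or (III).

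1. If $\Delta(\cdot,r)\to1$ in $\mu$-measure as $r\to0$ in a set $\mathcal R$, then (V) holds along $\mathcal R$.
2. In types (II) and (III), if $\Delta(y,r)\to1$ for a.e. $y$, then (H) holds.

### Tools

We use the Besicovitch covering and differentiation theorems on manifolds [Fe, §§2.8–2.9]. In sequence spaces, differentiation is martingale convergence. We also use two standard facts.

*Berbee's coupling* [Be]. Let $\zeta_0,\zeta_1,\dots$ be finite blocks of coordinates, each at distance at least $n$ to the right of the previous one. On an extension of the probability space there are independent $\zeta_0^*=\zeta_0,\zeta_1^*,\dots$ with the same individual laws, such that $\mathbb P(\zeta_b^*\ne\zeta_b)\le\beta(n)$.

*McDiarmid's inequality* [Mc]. Let $F$ be a function of independent variables that changes by at most $c_b$ when the $b$-th variable changes. Then $\mathbb P(|F-\mathbb EF|>\eta)\le2\exp(-2\eta^2/\sum c_b^2)$.

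Part (a) of the next lemma is a form of Stone's nearest-neighbour lemma [St].

**Lemma 1.** There are $C_0,s_0>0$ such that, for all $z\in X$:

- (a) $\mu\{y:\ z\in B(y,s)\text{ and }m_s(y)\le a\text{ for some }s\le s_0\}\le C_0a$ for all $a>0$;
- (b) $\int_{B(z,s)}m_s(y)^{-1}d\mu(y)\le C_0$ for all $s\le s_0$. On a manifold, the domain of integration may be replaced by $B(z,6s)$.

*Proof.* First consider manifolds. For (a), choose about each such $y$ a closed ball that contains $z$ and has measure at most $a$. By Besicovitch's theorem, $C_0$ disjoint subfamilies cover all the centres. Each subfamily has at most one member, since all the balls contain $z$.

For (b), cover $B(z,6s)$ by $C_0$ sets of diameter less than $s$. On each such set $Q$ we have $m_s(y)\ge\mu(Q)$, so $Q$ contributes at most $1$.

In a sequence space, $z\in B(y,s)$ implies $B(y,s)=B(z,s)$. Both claims then hold with $C_0=1$. ∎

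Say that a function on a finite set $\Gamma\subset\mathbb R$ has *mass at most $a$* if it is a nonnegative combination of indicators of intervals, with coefficients summing to at most $a$.

**Lemma 2.** Let $W_b$ be finitely many independent bounded random functions on $\Gamma$, with masses at most $a_b$, where $a_b$ may be random. Then
$$\mathbb E\max_{s\in\Gamma}\Big|\sum_b\big(W_b(s)-\mathbb EW_b(s)\big)\Big|^2\le64\sum_b\mathbb Ea_b^2 .$$

*Proof.* By symmetrization, the left side is at most $4\,\mathbb E\max_s|\sum_b\epsilon_bW_b(s)|^2$, where the $\epsilon_b$ are independent random signs.

Condition on the $W_b$ and $a_b$. The expectation over the signs is convex in each $W_b$. It therefore suffices to bound it when $W_b=a_b1_{I_b}$ for intervals $I_b$, possibly empty.

Write $1_{I_b}$ as a difference of indicators of two right half-lines. For a family of right half-lines, the sums in question are partial sums of $\epsilon_ba_b$, ordered by endpoint. Doob's inequality bounds the $L^2$ norm of their maximum by $2(\sum a_b^2)^{1/2}$. The conditional expectation is thus at most $16\sum a_b^2$. ∎

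For integers $q\ge1$ define
$$G_q=\{z:d(T^nz,z)\ge(2n)^{-q}\ \ \forall n\ge1\},$$
$$Y_q=\{y\in G_q:s^q\le m_s(y)\le s^{1/q}\ \ \forall s\le1/q\}.$$
In type (III), with $D$ the dimension, we also require $q^{-1}\le s^{-D}m_s(y)\le q$ for $s\le1/q$ in the definition of $Y_q$.

**Lemma 3.** Every ball $B$ of radius $s$ satisfies $\mu(G_q\cap B)\le4s^{1/q}$. Under (NR), the sets $Y_q$ increase to a set of full measure.

*Proof.* A point of $G_q\cap B$ cannot return to $B$ within time $n_0=\frac12(2s)^{-1/q}$. So the sets $T^{-j}(G_q\cap B)$, $0\le j\le n_0$, are disjoint. This gives the first claim.

At a density point $y$ of $G_q$ it follows that $m_s(y)\le s^{1/(2q)}$ for small $s$. The second claim now follows from (NR) and, in type (III), Lebesgue's differentiation theorem. ∎

## 3. Proof of Theorem D

Fix $q$, a Borel set $Y\subset Y_q$, a number $\kappa\in(1,2)$, and a finite sum $f=\sum_k\lambda_k1_{[0,t_k]}$ with $\lambda_k,t_k>0$. Note that $f$ is nonincreasing. Put
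$$S_r(x,y)=\sum_k\lambda_k\mathcal N_r^{x,y}(t_k)=\sum_{n\ge1}f\big(n\,m_r(y)\big)1_{B(y,r)}(T^nx).$$
For a Poisson process the corresponding Laplace transform is $e^{-\Lambda(f)}$, where $\Lambda(f)=\int_0^\infty(1-e^{-f(u)})\,du$. Set
$$f^-(u)=f(\kappa u),\qquad f^+(u)=f(u/\kappa),\qquad t=2\max_kt_k.$$
Constants $C$ may depend on these data and on the system.

### Step 0. An independent model at each scale

For a large integer $l$ put
$$L=L_l=2^{2^l},\quad M=L^2,\quad N=L^{51q^2},\quad N'=(N+1)M,\quad w=w_l=e^{-(\log L)^3}.$$
The intervals $J_l=(L^{-40q},L^{-20q}]$ partition the small radii. Define the grid
$$\Gamma_l=w\mathbb Z\cap[L^{-50q},L^{-10q}].$$
For $r\in J_l$ choose $s^-\in\Gamma_l\cap[r-2w,r-w]$ and $s^+\in\Gamma_l\cap[r+w,r+2w]$. For large $l$ we have $3w\le\delta(r)$ and
$$L/N\le m_s(y)\le L^{-10}\qquad(y\in Y_q,\ s\in\Gamma_l).\tag{2}$$

The sets
$$\mathcal A_l=\{a:R(a)\le L_l,\ \ v_a(L_{l'})\le w_{l'}\ \ \forall l'\ge l\}$$
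increase to $\mathcal A$. In types (I) and (II), for large $l$, every $a$ satisfies $v_a(L)\le w$, and $\mathcal A_l=\{R\le L\}$.

Choose a representative in $\Omega$ of each cylinder on the coordinates $[-L,L]$ that meets $\Omega$. If $v_{\omega_i}(L)\le w$, put $\hat z_{i,j}=T^j\pi(\omega')$, where $\omega'$ represents the cylinder of $\theta^i\omega$. In this case $\hat z_{i,j}$ depends only on $\omega_{i-L},\dots,\omega_{i+L}$. Otherwise put $\hat z_{i,j}=z_{i,j}$. In both cases
$$d(\hat z_{i,j},z_{i,j})\le w.$$

For $L\le b\le N$ let $I_b=[bM+2L,(b+1)M-2L)\cap\mathbb Z$. Let $\mathcal P_b$ be the time-ordered list of the points $\hat z_{i,j}$ with $i\in I_b$, $\omega_i\in\mathcal A_l$ and $j<R_i$. It has at most $L^3$ entries and is a function of
$$\zeta_b=(\omega_i)_{bM+L\le i<(b+1)M-L}.$$

Apply Berbee's coupling to $\omega_0,\zeta_L,\dots,\zeta_N$. This gives independent copies $\zeta_b^*$, jointly independent of $\omega_0$, with $\mathbb P(\zeta_b^*\ne\zeta_b)\le\beta(L)$. We realize these couplings for all $l$ on one extension of $\Omega$.

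Let $\mathcal P_b^*$ be the list computed from $\zeta_b^*$, and let $n_b(y,s)$ be the number of its entries in $B(y,s)$. For $g\in\{f^-,f^+\}$ and $s\in\Gamma_l$ define
$$U_s^g(y)=\sum_{b=L}^Ng\big(bM\bar R\,m_s(y)\big)\,n_b(y,s).$$

The influence of a point $z$ visited at time $u$ is measured by
$$\phi_s(u,z)=\mu\{y\in Y_q:z\in B(y,s),\ u\,m_s(y)\le t\}.$$
For fixed $y$, the radii $s$ satisfying both conditions form an interval. By Lemma 1(a) and (2), the set of $y\in Y_q$ for which this interval meets $\Gamma_l$ has measure at most $C_0\min(t/u,L^{-10})$. Hence
$$s\mapsto\phi_s(u,z)\ \text{ has mass at most }\ \frac{C}{u+L^{10}}\ \text{ on }\Gamma_l.\tag{3}$$
In particular, its values obey the same bound. Lemma 1(b) gives
$$\sum_{i\ge1}\phi_s(i,z)\le\int_{B(z,s)}\frac{t}{m_s(y)}\,d\mu(y)\le C_0t.\tag{4}$$

### Step 1. Concentration

Let $F_s^g=\int_Ye^{-U_s^g}d\mu$. We claim that
$$\max_{s\in\Gamma_l}|F_s^g-\mathbb EF_s^g|\to0\quad\text{almost surely}.\tag{5}$$

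Changing $\zeta_b^*$ affects $U_s^g(y)$ only if $bMm_s(y)\le t$ and $B(y,s)$ contains an entry of the old or the new list. By (3), it changes $F_s^g$ by at most $c_b=CL^3/(bM+L^{10})$.

Since $\sum_b c_b^2\le CL^{-6}$, McDiarmid's inequality gives
$$\mathbb P(|F_s^g-\mathbb EF_s^g|>1/L)\le2e^{-L^4/C}.$$
As $\#\Gamma_l\le e^{(\log L)^3}$, the Borel–Cantelli lemma proves (5).

### Step 2. The mean

Define
$$\Omega_l=\{\omega:\omega_0\in\mathcal A_l,\ \ R_0+\dots+R_{L_{l'}^2}\le L_{l'}^3\ \ \forall l'\ge l\},$$
$$\mu_l(A)=\frac1{\bar R}\,\mathbb E\Big[1_{\Omega_l}\sum_{j<R_0}1_{A\cap G_q}(z_{0,j})\Big].$$
By the ergodic theorem, the $\Omega_l$ increase to a set of full measure. Hence $d\mu_l/d\mu$ increases to $1$ a.e. on $G_q$. Apply the differentiation theorem to each $\mu_l$ and use monotonicity in $l$. For a.e. $y\in Y_q$ we obtain
$$(\mu-\mu_l)(B(y,s))=o(m_s(y))\quad\text{as }l\to\infty\text{ and }s\to0\text{ jointly}.\tag{6}$$

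**Claim.** If $y\in Y_q$ satisfies (6), then along any sequence $r\to0$ with $\Delta(y,r)\to1$,
$$\mathbb E\exp\big(-U_{s^\pm}^g(y)\big)\to e^{-\Lambda(g)}.\tag{7}$$

Write $s=s^\pm$ and $h=M\bar R\,m_s(y)$. Since $3w\le\delta$, we have $m_{s-w}(y)\sim m_{s+w}(y)$. Let $\xi$ be the number of entries of $\mathcal P_b$ in $B(y,s)$. It has the law of $n_b(y,s)$, which does not depend on $b$. By stationarity,
$$(M-4L)\bar R\,\mu_l(B(y,s-w))\le\mathbb E\xi\le M\bar R\,m_{s+w}(y).$$
Thus $\mathbb E\xi=h+o(h)$.

The variable $(\xi-1)^+$ counts the entries in $B(y,s)$ that are followed by a later entry in $B(y,s)$. If $\hat z_{i,j}$ is such an entry, then $z_{i,j}$ lies in $B(y,s+w)$ and returns to that ball within time $R_i+\dots+R_{i+M}$. This is impossible when $\theta^i\omega\in\Omega_l$ and $z_{i,j}\in G_q$, because $(2L^3)^{-q}>2(s+w)$. Therefore
$$\mathbb E(\xi-1)^+\le M\bar R\,(\mu-\mu_l)(B(y,s+w))=o(h).$$

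For $\lambda\ge0$ and integers $\xi\ge0$,
$$0\le\xi(1-e^{-\lambda})-(1-e^{-\lambda\xi})\le(\xi-1)^+.$$
So $\mathbb Ee^{-\lambda\xi}=1-h(1-e^{-\lambda})+o(h)$, uniformly in $\lambda$. By (2), $Lh\to0$ and $Nh\to\infty$. Independence and convergence of Riemann sums now give
$$\mathbb Ee^{-U_s^g(y)}=\prod_{L\le b\le t/h}\Big(1-h\big(1-e^{-g(bh)}\big)+o(h)\Big)\to e^{-\Lambda(g)}.$$
This proves (7).

### Step 3. The discarded points are negligible

Let $\mathcal D_l$ be the list of the following pairs $(u,z)$, where $j$ ranges over $0\le j<R_i$.

- **(D1)** The pairs $(i,\hat z_{i,j})$ with $0\le i<N'$ and $i\notin\bigcup_bI_b$.
- **(D2)** The pairs $(bM,z)$ with $\zeta_b\ne\zeta_b^*$ and $z$ an entry of $\mathcal P_b$ or $\mathcal P_b^*$.
- **(D3)** The pairs $(i,\hat z_{i,j})$ with $LM\le i<N'$ and $\omega_i\notin\mathcal A_l$.

We prove that
$$\varepsilon_l:=\max_{s\in\Gamma_l}\sum_{(u,z)\in\mathcal D_l}\phi_s(u,z)\to0\quad\text{almost surely}.\tag{8}$$

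**(D1).** By (3), the expectation of the maximal contribution is at most
$$C\Big(\frac{LM}{L^{10}}+\sum_{b=L}^N\frac{4L}{bM}\Big)\le\frac{C\log L}{L}.$$
This is summable in $l$.

**(D2).** By (3), the corresponding expectation is at most $C(\max_{\mathcal A_l}R)\,\beta(L)\log L$. In types (II) and (III) this is summable, since $\max_{\mathcal A_l}R\le L$. In type (I) it is summable because
$$\tfrac12\beta(L_l)\log L_l\le\sum_{L_{l-1}\le n<L_l}\frac{\beta(n)}n.$$

**(D3), type (I).** There are no such pairs for large $l$.

**(D3), type (III).** Here $\phi_s(i,z)\le C_0qs^D$ by Lemma 1(a), and $\phi_s(i,z)=0$ for $i>tqs^{-D}$. For $l\ge l_0$, the contribution is therefore at most
$$C_0qs^D\sum_{0\le i\le tqs^{-D}}R_i1_{\{\omega_i\notin\mathcal A_{l_0}\}}.$$
As $s\to0$, this tends almost surely to $C_0q^2t\,\mathbb E[R_0;\omega_0\notin\mathcal A_{l_0}]$. Now let $l_0\to\infty$.

**(D3), type (II).** For $L\le b\le N$ let $K_b$ be the set of $i\in[bM,(b+1)M)$ with $L<R_i\le N'$. Put
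$$Z_b=\frac1M\sum_{i\in K_b}R_i,\qquad W_b(s)=1_{\{Z_b\le b\}}\sum_{i\in K_b}\sum_{j<R_i}\phi_s(i,\hat z_{i,j}).$$
The $Z_b$ are identically distributed, with mean $e_l=\mathbb E[R_0;L<R_0\le N']$. Since $N'\le L^{54q^2}$, the intervals $(L,N']$ have bounded overlap as $l$ varies. Hence $\sum_le_l\le C\bar R<\infty$. As in Kolmogorov's proof of the strong law,
$$\sum_b\mathbb P(Z_b>b)\le e_l,\qquad\sum_b b^{-2}\,\mathbb E[Z_b^2;Z_b\le b]\le2e_l.\tag{9}$$

Integrability of $R$ gives $\max_{0\le i<n}R_i=o(n)$ almost surely. Together with the first bound in (9), this shows that almost surely, for all large $l$, the contribution of (D3) equals $\sum_bW_b(s)$.

By stationarity and (4), uniformly in $s$,
$$\sum_b\mathbb EW_b(s)\le\mathbb E\Big[1_{\{R_0>L\}}\sum_{j<R_0}\sum_{i\ge1}\phi_s(i,\hat z_{0,j})\Big]\le C_0t\,\mathbb E[R_0;R_0>L]\to0.$$

By (3), $W_b$ has mass at most $CZ_bb^{-1}1_{\{Z_b\le b\}}$. It depends only on the coordinates in $[bM-L,(b+1)M+L)$. For $b$ of a fixed parity, these windows are at distance at least $L$ from each other. By Berbee's coupling, they coincide with an independent family outside an event of probability at most $N\beta(L)$.

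Apply Lemma 2, (9) and Chebyshev's inequality to each parity. For every $\eta>0$,
$$\mathbb P\Big(\max_{s\in\Gamma_l}\Big|\sum_b\big(W_b(s)-\mathbb EW_b(s)\big)\Big|>\eta\Big)\le2N\beta(L)+C\eta^{-2}e_l.$$
This is summable in $l$, which completes the proof of (8).

### Step 4. Comparison with the orbit

Let $x=z_{0,j_0}$ with $j_0<R_0$. The forward orbit of $x$ consists of the points
$$z_{i,j}=T^{n(i,j)}x,\qquad n(i,j)=R_0+\dots+R_{i-1}+j-j_0\ge1.$$
For these points $n(i,j)\ge i$.

Let $\mathcal E_l$ be the event that
$$\kappa^{-1/2}\le\frac{n(i,j)}{bM\bar R}\le\kappa^{1/2}$$
for all $L\le b\le N$, $i\in I_b$, $j<R_i$ and $j_0<R_0$. By the ergodic theorem, $\mathcal E_l$ almost surely holds for all large $l$.

For $r\in J_l$, call $y\in Y_q$ *clean* if both of the following hold:

- $\Delta(y,r)\le\kappa^{1/2}$;
- there are no $(u,z)\in\mathcal D_l$ and $s\in\{s^-,s^+\}$ with $z\in B(y,s)$ and $u\,m_s(y)\le t$.

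On $\mathcal E_l$, every clean $y$ satisfies
$$U_{s^-}^{f^-}(y)\le S_r(x,y)\le U_{s^+}^{f^+}(y).\tag{10}$$

For the upper bound, take a nonzero term of $S_r$, coming from $z_{i,j}$. Then $\hat z_{i,j}\in B(y,s^+)$ and $i\,m_{s^+}(y)\le t$. By (2), $i<N'$. Cleanness forces $i\in I_b$ for some $b$, with $\omega_i\in\mathcal A_l$ and $\zeta_b=\zeta_b^*$. Thus $\hat z_{i,j}$ is an entry of $\mathcal P_b^*$. Moreover,
$$n(i,j)\,m_r(y)\ge\kappa^{-1}bM\bar R\,m_{s^+}(y),$$
so its weight in $U_{s^+}^{f^+}$ is at least its weight in $S_r$.

For the lower bound, take an entry of $\mathcal P_b^*$ that contributes to $U_{s^-}^{f^-}(y)$. Cleanness forces $\zeta_b=\zeta_b^*$. The entry is therefore some $\hat z_{i,j}$, and $z_{i,j}\in B(y,r)$. Since $n(i,j)\,m_r(y)\le\kappa bM\bar R\,m_{s^-}(y)$, its weight in $S_r$ is at least as large. This proves (10).

### Step 5. Proof of part 1

Let $r\to0$ in $\mathcal R$. Every sequence of such radii has a subsequence along which $\Delta(y,r)\to1$ for a.e. $y$. So (7) and dominated convergence give
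$$\mathbb EF_{s^\pm}^{f^\pm}\to\mu(Y)e^{-\Lambda(f^\pm)}.$$

The points of $Y$ that are not clean have measure at most $2\varepsilon_l+\mu\{\Delta(\cdot,r)>\kappa^{1/2}\}$. By (8), this tends to zero almost surely. Combining (5) and (10), we obtain almost surely, for all $x=z_{0,j_0}$,
$$\mu(Y)e^{-\kappa\Lambda(f)}\le\liminf\int_Ye^{-S_r(x,y)}d\mu(y)\le\limsup\int_Ye^{-S_r(x,y)}d\mu(y)\le\mu(Y)e^{-\Lambda(f)/\kappa}.$$

This statement involves only $\omega$. Take the countable intersection over $q$, over rational $\kappa,\lambda_k,t_k$, and over $Y=Y_q\cap A$ with $A$ in a countable generating algebra. As $\omega$ ranges over a Borel set of full measure, the points $z_{0,j_0}$ form an analytic set, which has full $\mu$-measure by (1).

The indicators of these sets $Y$ span a dense subspace of $L^1(\mu)$. Hence, for a.e. $x$ and every probability measure $\nu\ll\mu$,
$$\int e^{-S_r(x,y)}d\nu(y)\to e^{-\Lambda(f)}.$$
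Monotonicity extends this to all real $\lambda_k,t_k>0$. Convergence of these Laplace transforms proves (V).

### Step 6. Proof of part 2

Fix $y\in Y_q$ satisfying (6) and $\Delta(y,r)\to1$. We show that $y$ is clean with probability tending to one. Let $s=s^\pm$ and $m=m_s(y)$.

The number of indices $i\le t/m$ outside the blocks is at most
$$LM+4L\Big(1+\frac t{mM}\Big)=o(1/m).$$
Each contributes on average at most $\bar R\,m_{s+w}(y)$ points to $B(y,s)$. So the expected number of offending pairs in (D1) tends to zero.

Pairs in (D2) exist with probability at most $N\beta(L)\to0$. For (D3), the expected number of offending pairs is at most
$$(t/m)\,\bar R\,(\mu-\mu_l)(B(y,s+w))\to0.$$

Thus (10) holds with probability tending to one. Since $R_0$ is integrable and independent of the variables $U$, formula (1) gives
$$\mathbb Ee^{-U_{s^+}^{f^+}(y)}-o(1)\le\int e^{-S_r(x,y)}d\mu(x)\le\mathbb Ee^{-U_{s^-}^{f^-}(y)}+o(1).$$
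Apply (7) and let $\kappa\downarrow1$. This proves (H), and Theorem D. ∎

## 4. Nonrecurrence and thin annuli

The next lemma uses the approach to recurrence of [STV].

**Lemma 4.** Condition (NR) holds in the settings of Theorems A, B and C.

*Proof.* For a finite partition $\mathcal Q$, write $\mathcal Q_n=\bigvee_{i<n}T^{-i}\mathcal Q$. Suppose that $h=h_\mu(T,\mathcal Q)>0$ and that, for some $C$ and a.e. $x$,
$$B(x,e^{-Cn})\subset\mathcal Q_n(x)\quad\text{for all large }n.\tag{11}$$
By the Ornstein–Weiss theorem [OW], the first return time of a.e. $x$ to $\mathcal Q_n(x)$ is $e^{(h+o(1))n}$. For large $k$, take $n=\lfloor(2/h)\log k\rfloor+1$. Then $T^kx\notin\mathcal Q_n(x)$, so
$$d(T^kx,x)\ge e^{-C}k^{-2C/h}.$$
Since $x$ is not periodic, the first requirement of (NR) follows. It remains to find $\mathcal Q$.

*Intervals.* The entropy is positive. In Theorem A(a) this follows from the Shannon–McMillan–Breiman theorem, because cylinders shrink exponentially and the density is bounded [HK]. Choose an interval partition of positive entropy that refines the branches. Then $\mathcal Q_n$ consists of at most $(\#\mathcal Q)^n$ intervals. Borel–Cantelli for Lebesgue measure gives (11).

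*Diffeomorphisms.* Let $\mathcal Q$ be generated by a finite cover by balls $B(c_k,\rho_k)$, small enough that $h>0$. Choose each $\rho_k$ to be a point of differentiability of $s\mapsto m_s(c_k)$. By Borel–Cantelli, for a.e. $x$ there is $c(x)>0$ such that
$$|d(T^nx,c_k)-\rho_k|\ge c(x)(n+1)^{-2}\quad\text{for all }n,k.$$
Since $T$ is Lipschitz, (11) follows.

*Sequences.* Since $\beta(n)\to0$, the tail is trivial. Hence any nontrivial finite partition according to the first letter has positive entropy, and (11) is immediate. The bound $m_r(x)\ge r^q$ follows from the Shannon–McMillan–Breiman theorem and finite entropy. ∎

Estimates on thin annuli are a standard ingredient in proofs of (H); see [CC, PS]. For (V) we need them only in measure.

**Lemma 5.** Let $X$ be a closed manifold and assume (NR).

- (a) If $\mu$ is a hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism, then $\Delta(y,r)\to1$ for a.e. $y$.
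- (b) If $\dim X=2$, then $\Delta(\cdot,r)\to1$ in measure.
- (c) In any dimension, $\Delta(\cdot,r)\to1$ in measure along a set $\mathcal R$ as in Theorem B(b).

*Proof.* Write $A(y)=B(y,r+\delta)\setminus B(y,r-\delta)$. If $y$ is a density point of a set $G$, then $\mu(A(y)\setminus G)=o(m_{r+\delta}(y))$. So for (a) and (b) it suffices to prove
$$\mu(G\cap A(y))=o(m_r(y))\qquad(y\in G),\tag{12}$$
almost everywhere or in measure respectively, for countably many sets $G$ covering almost all of $X$.

**(a)** Let $u\ge1$ be the unstable dimension. Take a measurable partition $\eta$ subordinate to the unstable manifolds, with atoms bounded in their leaves [LS]. The SRB property says that the conditional measures $\mu_z$ on the atoms $\eta(z)$ are absolutely continuous with respect to leaf volume.

Use the unstable manifold theorem [BP] and Lebesgue differentiation on the leaves. Almost all of $X$ is covered by countably many sets $G$, each with constants $K$ and $0<\gamma\le1$ such that the following hold for $z\in G$.

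- The set $\eta(z)\cap B(z,1/K)$ lies in a graph $\{\exp_z(v+\psi_z(v))\}$. Here $\psi_z$ maps a ball about $0$ in $E^u(z)$ to $E^u(z)^\perp$, with $\psi_z(0)=0$ and $\|D\psi_z(v)\|\le K|v|^\gamma$.
- The conditional density at $z$ is at most $K$.
- $\mu_z(B(z,r))\ge r^u/K$ for $r\le1/K$.

Suppose an atom meets $G\cap A(y)$ at a point $z$. Let $p=\exp_z^{-1}y$, and let $p'$ be its orthogonal projection to $E^u(z)$. On $B(z,3r)$, normal coordinates change distances by $O(r^2)$. So a point of the graph that lies in $A(y)$ satisfies
$$\big||v-p|-r\big|\le Cr^{1+\gamma}.$$
By Pythagoras, $|v-p'|^2$ lies in a fixed interval of length $Cr^{2+\gamma}$. Hence $|v-p'|$ lies in a fixed subinterval of $[0,2r]$ of length $Cr^{1+\gamma/2}$. It follows that
$$\mu_z(G\cap A(y))\le Cr^{u+\gamma/2}\le C'r^{\gamma/2}\mu_z(B(y,3r)).$$
Integrating over the atoms gives
$$\mu(G\cap A(y))\le C'r^{\gamma/2}m_{3r}(y).$$

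By Lemma 1(b) and Fubini, $\int(m_{6s}/m_s)\,d\mu\le C_0$. Markov's inequality and Borel–Cantelli along $s=2^{-k}$ give $m_{3r}(y)=O((\log r)^2m_r(y))$ for a.e. $y$. This proves (12).

**(b)** Take $G=Y_q$ and $\nu=\mu|_G$. As in Erdős's bound for unit distances, Cauchy–Schwarz and symmetry give
$$\Big(\int\nu(A(y))\,d\nu(y)\Big)^2\le\iint\nu(A(z)\cap A(z'))\,d\nu(z)\,d\nu(z').\tag{13}$$
Put $\rho=d(z,z')$. By Lemma 3, pairs with $\rho<\delta^{1/2}$ contribute at most $4\delta^{1/(2q)}$. Pairs with $\rho>3r$ contribute nothing. For the remaining pairs we show that $A(z)\cap A(z')$ is covered by at most eight balls of radius $C\delta^{1/4}$.

The smooth function $d(\exp_zv,\exp_zv')^2-|v-v'|^2$ vanishes to second order on each of $v=0$ and $v'=0$. By Taylor's formula it has the form
$$\sum v_iv_jv'_kv'_l\,E_{ijkl}(v,v'),$$
with coefficients uniformly bounded in $C^2$. Parametrize the circle of radius $r$ about $z$ as $c(\vartheta)$, where $\vartheta$ is the angle from the direction of $z'$. Then
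$$g(\vartheta):=d(c(\vartheta),z')^2-r^2=\rho^2-2r\rho\cos\vartheta+O_{C^2}(r^2\rho^2).$$

Every point of $A(z)\cap A(z')$ is within $\delta$ of some $c(\vartheta)$ with $|g(\vartheta)|\le5r\delta$. The circle splits into four arcs, on each of which either $|g'|\ge r\rho$ or $|g''|\ge r\rho$ throughout. So this sublevel set consists of at most eight intervals, each of length at most $C\sqrt{\delta/\rho}\le C\delta^{1/4}$. This gives the required cover.

By Lemma 3, the right side of (13) is $O(\delta^{1/(4q)})$, which is smaller than every power of $r$. Since $m_r\ge r^q$ on $G$, (12) holds in measure.

**(c)** Let $\mathcal R$ be the set of small $r$ with $\int\mu(A(y))\,d\mu(y)\le\delta(r)^{1/2}$. Since $m_r\ge r^q$ on $Y_q$, we have $\Delta\to1$ in measure along $\mathcal R$.

For fixed $y,z$, the radii $r\in[\rho,2\rho]$ with $z\in A(y)$ form a set of length at most $2\delta(2\rho)$. Fubini and Markov's inequality give
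$$\mathrm{Leb}([\rho,2\rho]\setminus\mathcal R)\le2\delta(2\rho)\,\delta(\rho)^{-1/2}.$$
This is $O(\rho^K)$ for every $K$. Summing over dyadic intervals finishes the proof. ∎

## 5. Proofs of Theorems A, B and C

Condition (NR) holds by Lemma 4. It remains to supply tower models and to check the condition on $\Delta$. We use the standard fact that a full-branch Gibbs–Markov map has a unique invariant probability measure absolutely continuous with respect to its reference measure, and that its itinerary process is exponentially $\psi$-mixing [Aa, §4.7].

**Proof of Theorem A.** Lebesgue differentiation gives $\Delta(y,r)\to1$ for $\mu$-a.e. $y$.

(a) By [HK, Ry] (see also [AN]), there are $p\ge1$ and a mixing absolutely continuous $T^p$-invariant probability measure $\mu_0$ with
$$\mu=\frac1p\sum_{j<p}T^j_*\mu_0.$$
By the same references, the itinerary process of $(T^p,\mu_0)$ through the branches of $T^p$ is exponentially $\beta$-mixing. Take its two-sided extension, put $R\equiv p$, and let $\pi$ recover a point from its forward itinerary. Expansion makes this model uniformly Hölder. It has type (II), so Theorem D applies.

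(b) Dobbs [Do, Theorems 5 and 7] proves that, under these hypotheses, $\mu$ is generated by a full expanding induced Markov map with integrable return time. That is, there is a full-branch Gibbs–Markov map $T^R$ of an interval whose absolutely continuous invariant probability measure gives $\mu$ through (1).

Take the two-sided itinerary process of this map. Its cylinders shrink exponentially. On the branch $a$, each $T^j$ with $j<R(a)$ is Lipschitz, since $T'$ is bounded. The model therefore has type (III), and Theorem D applies. ∎

**Proof of Theorem B.** We use the coding theorem of Sarig [Sa1] and, in higher dimensions, Ben Ovadia [BO]. It provides a two-sided countable Markov shift $(\Sigma,\sigma)$ and a Hölder map $\Pi:\Sigma\to X$ with $\Pi\sigma=T\Pi$, with the following properties.

- $\mu=\Pi_*\hat\mu$ for an ergodic measure $\hat\mu$.
- $\Pi$ is finite-to-one on a set of full measure for every invariant probability measure, and so preserves entropy.
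- The stable and unstable spaces lift to Hölder functions on $\Sigma$.

The measure $\hat\mu$ is an equilibrium state of a bounded Hölder potential with finite pressure; compare [Sa2]. In case (b), the potential is the lift of the given one. In case (a), it is the lift of $-\log|\det DT|_{E^u}|$. Its pressure is at most zero by Ruelle's inequality, and $\hat\mu$ attains zero by Pesin's formula for SRB measures [LS, BP].

Restrict to the transitive component carrying $\hat\mu$. By Sinai's lemma, the potential is cohomologous to a one-sided Hölder potential $\varphi$. By the theorem of Buzzi and Sarig ([BS]; see [Sa2, §3]), the one-sided marginal of $\hat\mu$ has a positive density with respect to a measure $\nu$ that is finite and positive on cylinders and satisfies $\mathcal L_\varphi^*\nu=\lambda\nu$. Here $\mathcal L_\varphi$ is the Ruelle operator.

Fix a state $a$ with $\hat\mu[a]>0$. Let $\mathcal A$ be the set of first-return loops at $a$, and let $R$ be the length of a loop. On the one-sided cylinder $[a]$, the first-return map has full branches. Its Jacobian with respect to $\nu$ is
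$$\lambda^R\exp\Big(-\sum_{j<R}\varphi\circ\sigma^j\Big),$$
whose logarithm is uniformly Hölder on the branches. So this map is Gibbs–Markov, and the loop process $\mathbb P$ induced by $\hat\mu(\cdot\mid[a])$ is exponentially $\psi$-mixing.

Let $\pi$ be concatenation of loops followed by $\Pi$. Kac's formula gives $\bar R<\infty$ and (1). If two loop sequences agree on $[-n,n]$, then their concatenations, shifted by any $j<R_0$, also agree on $[-n,n]$. Since $\Pi$ is Hölder, the model has type (II).

Theorem D and Lemma 5 now give all the assertions. ∎

**Proof of Theorem C.** The two-sided extension of the process, with $R\equiv1$ and $\pi$ the projection to the nonnegative coordinates, is a model of type (I). For $r_k=\frac32\,2^{-k}$, the ball $B(y,r_k)$ is the cylinder of length $k$ containing $y$. Also $\Delta(y,r_k)=1$ for large $k$. Theorem D gives (V) along $\{r_k\}$, and taking $\nu=\mu$ gives Poisson genericity. ∎

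## References

- [Aa] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, AMS, 1997.
- [AN] J. Aaronson, H. Nakada, *On the mixing coefficients of piecewise monotonic maps*, arXiv:math/0408205.
- [A+] N. Álvarez, V. Becher, E. Cesaratto, M. Mereb, Y. Peres, B. Weiss, *Poisson genericity in numeration systems with exponentially mixing probabilities*, arXiv:2411.04116.
- [ABM] N. Álvarez, V. Becher, M. Mereb, *Poisson generic sequences*, arXiv:2202.01632.
- [BT] S. Baker, M. Todd, *Pair correlation statistics for dynamical systems*, arXiv:2606.17880.
- [BP] L. Barreira, Ya. Pesin, *Nonuniform Hyperbolicity*, Cambridge University Press, 2007.
- [BO] S. Ben Ovadia, *Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds*, J. Mod. Dyn. 13 (2018).
- [Be] H. Berbee, *Random Walks with Stationary Increments and Renewal Theory*, Math. Centre Tracts 112, 1979.
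- [BSTV] H. Bruin, B. Saussol, S. Troubetzkoy, S. Vaienti, *Return time statistics via inducing*, Ergodic Theory Dynam. Systems 23 (2003).
- [BS] J. Buzzi, O. Sarig, *Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps*, Ergodic Theory Dynam. Systems 23 (2003).
- [CC] J.-R. Chazottes, P. Collet, *Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems*, Ergodic Theory Dynam. Systems 33 (2013).
- [Do] N. Dobbs, *On cusps and flat tops*, arXiv:0801.3815.
- [Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.
- [HW] N. Haydn, K. Wasilewska, *Limiting distribution and error terms for the number of visits to balls in non-uniformly hyperbolic dynamical systems*, arXiv:1402.2990.
- [HK] F. Hofbauer, G. Keller, *Ergodic properties of invariant measures for piecewise monotonic transformations*, Math. Z. 180 (1982).
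- [KKP] M. Kirsebom, P. Kunde, T. Persson, *Visiting time statistics*, arXiv:2608.01453.
- [LS] F. Ledrappier, J.-M. Strelcyn, *A proof of the estimation from below in Pesin's entropy formula*, Ergodic Theory Dynam. Systems 2 (1982).
- [Mc] C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics, 1989.
- [OW] D. Ornstein, B. Weiss, *Entropy and data compression schemes*, IEEE Trans. Inform. Theory 39 (1993).
- [PS] F. Pène, B. Saussol, *Poisson law for some nonuniformly hyperbolic dynamical systems with polynomial rate of mixing*, arXiv:1401.3599.
- [RZ] Z. Rudnick, A. Zaharescu, *The distribution of spacings between fractional parts of lacunary sequences*, Forum Math. 14 (2002).
- [Ry] M. Rychlik, *Bounded variation and invariant measures*, Studia Math. 76 (1983).
- [Sa1] O. Sarig, *Symbolic dynamics for surface diffeomorphisms with positive entropy*, J. Amer. Math. Soc. 26 (2013).
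- [Sa2] O. Sarig, *Bernoulli equilibrium states for surface diffeomorphisms*, arXiv:1107.3711.
- [STV] B. Saussol, S. Troubetzkoy, S. Vaienti, *Recurrence, dimensions and Lyapunov exponents*, J. Stat. Phys. 106 (2002).
- [St] C. Stone, *Consistent nonparametric regression*, Ann. Statist. 5 (1977).
- [SB] Y. Su, L. Bunimovich, *Poisson approximations and convergence rates for hyperbolic dynamical systems*, Comm. Math. Phys. 390 (2022).
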